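# The Cost of Shallow Networks in Searches for Exotic Particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep networks outperform shallow ones at recognizing new particles from low-level collider measurements. The evidence comes from training experiments, which cannot exclude a better shallow network and do not say how large it would have to be. We determine that size for an idealized search for a narrow resonance decaying to $n$ visible objects. To come within $\Delta$ of the optimal cross-entropy, a network with one hidden layer and logarithmically bounded output needs $\Delta^{-(3n-3)+o(1)}$ units, and this many suffice. The lower bound allows any weights and any continuous activations, and half the exponent survives with no bound on the output. For the area under the ROC curve, under a condition on dynamic range, the exponent lies between $3n-4$ and $3n-3$. A second hidden layer reduces the cost below every power of $1/\Delta$. The results are analytical, and no new benchmark scores are reported.

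## Introduction

A short-lived particle reveals itself through a constraint on its decay products: their invariant mass lies near a fixed value. In the coordinates that a detector reports, this constraint is a curved surface. A classifier given only low-level measurements must locate that surface for itself.

Baldi, Sadowski and Whiteson [1] found that depth makes a large difference in this task. On the low-level features of their HIGGS benchmark, a five-layer network reached an area under the ROC curve (AUC) of 0.880. Networks with one hidden layer reached 0.788 with 1,000 units and 0.790 with 10,000. Later studies have fitted power laws to the performance of collider classifiers [2,3]. For amplitude regression, the exponents have been related heuristically to the number of particles [4]. All of these measurements describe the networks that one training procedure happens to find.

Approximation theory can exclude entire classes of networks. Eldan and Shamir [5] and Daniely [6] proved that a second hidden layer can be exponentially more efficient as the input dimension grows. Safran [7] and Zhu and Ren [8] recently obtained such separations on bounded domains with unrestricted weights. In fixed dimension, sharp rates are known for smoothness classes [9] and for rotationally symmetric targets [10]. These results concern squared error. They do not directly limit a classifier, for which a large error of the correct sign costs almost nothing. Telgarsky's bounds [11] do cover classification, but use piecewise-polynomial units, rapidly oscillating labels and growing depth.

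In this paper, we prove the advantage of depth for a single mass peak above a smooth continuum, in both cross-entropy and AUC. The bounds cover the tanh units of Ref. [1], and the exponent is fixed by the kinematics of the decay. To our knowledge, this is the first scaling law for a collider classification problem with matching upper and lower exponents.

## Results

An event is a vector $x$ in a compact acceptance region $X\subset\mathbb R^d$. Its entries include the transverse momenta $p_i>0$, pseudorapidities $\eta_i$ and azimuths $\phi_i$ of $n\ge2$ massless objects. The invariant mass $m$ of these objects satisfies

$$m^2=\sum_{i<j}2p_ip_j\,[\cosh(\eta_i-\eta_j)-\cos(\phi_i-\phi_j)].\tag{1}$$

For a particle of mass $M$, set $q=m^2/M^2-1$. We call the surface $q=0$ the *mass shell*.

### Benchmark Case for a Narrow Resonance

The background has event rate $b(x)\,dx$. The signal has two parts:

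- a continuum $r(x)\,dx$, representing events whose decay products were lost or misassigned;
- a peak $\nu(dx)=\int\mu(du)\,A(x)\,\delta(q(x)-u)\,dx$.

The functions $b$ and $r$ are restrictions to $X$ of arbitrary smooth positive functions. The function $A\ge0$ is continuous, is supported in the interior of $X$ where $m>0$, and is positive somewhere on the shell.

The line shape $\mu$ is any probability distribution with $\mu(|u|>\varepsilon)\le\varepsilon$. A Gaussian of relative width $s$ qualifies with $\varepsilon=O(s\sqrt{\ln(1/s)})$, and a Breit–Wigner shape with $\varepsilon=O(\sqrt s)$. Peak events with $|q|\le\varepsilon$ form the *core*.

Let $f_0=\ln(r/b)$ be the log-likelihood ratio of the continuum. For statements about AUC, we assume that the level sets of $f_0$ have zero volume. We also fix $\theta>0$ such that, at some point $x_0$ of the shell with $A(x_0)>0$, more than a fraction $\theta$ of the background has $f_0>f_0(x_0)$. Thus the continuum carries information, but does not already rank the whole peak first.

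### Current Approach

A shallow network with $N\ge1$ units has output, before the final sigmoid,

$$f(x)=\sum_{i=1}^N\alpha_i(\omega_i\cdot x).\tag{2}$$

Each term is called a *ridge function*. The vectors $\omega_i$ and the continuous functions $\alpha_i$ are unrestricted, so tanh, rectified and learned activations are all included.

Two properties of the output enter the bounds:

- its magnitude, $L=\max(1,\sup_X|f|)$;
- its dynamic range $R$, defined as $\sup_Xf-\inf_Xf$ divided by the length of the shortest interval holding at least a fraction $\theta$ of the background outputs.

Neither quantity constrains the individual units, which may be enormous and nearly cancel.

### Deep Learning

Our deep network has two hidden layers of tanh units and receives only $x$. The first layer approximates $q$ and $f_0$. The second has three units: two form a window around $q=0$, and one passes $f_0$ to the output.

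### Performance

The cross-entropy of a classifier is

$$\mathcal L[f]=\int_X\big[b\ln(1+e^{f})+r\ln(1+e^{-f})\big]dx+\int\ln(1+e^{-f})\,d\nu.\tag{3}$$

The AUC is the probability that a signal event scores above an independent background event, with ties counted as one half. For either metric, the *deficit* of $f$ is its gap to the optimum over all measurable functions.

Constants $c,C>0$ may depend on $X,b,r,A,M$ and $\theta$. They never depend on the network, the line shape or $\Delta$.

**Theorem.** *Let $k=3n-3$. The following hold for all sufficiently small $\Delta$ and every line shape with $\varepsilon\le\Delta/\ln^2(1/\Delta)$.*

**(a)** *Every shallow network with cross-entropy deficit at most $\Delta$ satisfies both*
$$N\ge c\,L^{-1}\Delta^{-k}\qquad\text{and}\qquad N\ge c\,\Delta^{-k/2}.$$

**(b)** *Every shallow network with AUC deficit at most $\Delta$ satisfies*
$$N\ge c\,R^{-2k}\Delta^{-(k-1)}.$$

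**(c)** *Some shallow tanh network with $N\le\Delta^{-k-o(1)}$ and $L,R=O(\ln(1/\Delta))$ has both deficits at most $\Delta$.*

**(d)** *Some tanh network with two hidden layers, $\Delta^{-o(1)}$ units and $L,R=O(\ln(1/\Delta))$ has both deficits at most $\Delta$. Only $O(\ln(1/\Delta))$ of its units are used for the resonance.*

**(e)** *Suppose the shallow network also receives any number of high-level features, none of which depends on a given set of $j$ decay products, $1\le j<n$. Then (b) and the first bound in (a) hold with $k$ replaced by $3j-1$.*

Parts (a) and (c) fix the cross-entropy exponent exactly among networks with logarithmic $L$. Table 1 gives examples. For a four-body decay, halving the deficit costs asymptotically a factor of $2^9=512$ in width.

**Table 1. Exponents of $1/\Delta$ in the required number of units,** for logarithmic $L$ and $R$. Each row treats only the outermost resonance as narrow.

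| Decay | $n$ | Shallow, cross-entropy | Shallow, AUC | Two hidden layers |
|---|---|---|---|---|
| $h\to b\bar b$ | 2 | 3 | 2 to 3 | 0 |
| $t\to bjj$ | 3 | 6 | 5 to 6 | 0 |
| $H^\pm\to jjb\bar b$ | 4 | 9 | 8 to 9 | 0 |
| $H^0\to jjjjb\bar b$ | 6 | 15 | 14 to 15 | 0 |

### Analysis

The exponent counts the directions in which the shell curves. Of the $3n$ coordinates, one is fixed by the mass. Two more are flat, because boosts along the beam and rotations about it act as translations. The shell curves in the remaining $3n-3$.

A deficit of $\Delta$ requires the output to rise within a distance of about $\Delta$ from the shell. Such a rise has Fourier components of size $1/\Delta$ along every normal to the shell, and about $\Delta^{-k}$ normal directions are distinguishable at that frequency. A ridge function supplies only one direction. This view of shallow networks is due to Ref. [5].

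On a bounded region, cancellation between large units could defeat this count. Lemma 2 below shows that it cannot. The lemma also controls the mean absolute error, which is what cross-entropy penalizes when errors are large.

## Discussion

The theorem replaces an observed gap between trained networks with a limit that no optimizer, activation function or quantity of data can remove. By part (e), manually constructed features leave a power-law cost whenever they omit even one decay product.

The model is idealized. It has one narrow resonance and no invisible decay products, and its constants have not been evaluated. The very slow gain with width is qualitatively consistent with the plateau in Ref. [1], but we neither derive nor improve the AUC values and discovery significances reported there. Parts (c) and (d) establish that the networks exist, with weights that may be large. They do not show that training finds them.

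Two mathematical questions remain open here. One is whether the full cross-entropy exponent holds with no bound on $L$. The other is where between $3n-4$ and $3n-3$ the AUC exponent lies.

## Methods

We write $O(t^\infty)$ for a quantity bounded by $C_jt^j$ for every $j$.

### Curvature of the Mass Shell

Split $x=(y,z)$ with $y\in\mathbb R^{k+1}$. For parts (a) and (b), $y$ contains the coordinates of the $n$ objects except $\eta_1$ and $\phi_1$. For part (e), it contains the $3j$ coordinates of the omitted objects, and $k=3j-1$. In both cases, the network at fixed $z$ is a sum of $N$ continuous ridge functions of $y$.

**Lemma 1.** *On a dense subset of the shell, the surface $\{y:q(y,z)=0\}$ has non-zero Gaussian curvature.*

*Proof.* We must show that the bordered Hessian

$$\mathcal H=\begin{pmatrix}0&(\nabla_ym^2)^T\\ \nabla_ym^2&\nabla_y^2m^2\end{pmatrix}$$

is non-singular. Its determinant is analytic on $(0,\infty)^n\times\mathbb R^{2n}$ and homogeneous under a common rescaling of the $p_i$. If it vanished on an open piece of the shell, it would vanish on an open cone, and hence everywhere. One non-singular point, at any mass, therefore suffices.

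For two objects, take $\eta_2=\eta_1$ and $\phi_2=\phi_1+\pi$. Then $\mathcal H$ splits into a block of determinant $128p_1p_2$ and the angular block $\mathrm{diag}(2p_1p_2,-2p_1p_2)$.

Now add an object $(p,\eta,\phi)$ to a system with transverse mass $m_T$, transverse momentum $P_T$, rapidity $\eta_0$ and azimuth $\phi_0$. After a small perturbation we may assume $P_T>0$. The squared mass increases by $p\ell$, where

$$\ell=2\,[m_T\cosh(\eta-\eta_0)-P_T\cos(\phi-\phi_0)].$$

Take $\phi=\phi_0$ and $\eta\ne\eta_0$. Multiply the row and column of $p$ by $\sqrt p$, and those of $\eta$ and $\phi$ by $1/\sqrt p$. As $p\to0$, the matrix tends to the direct sum of the old $\mathcal H$ and a block of determinant $-\ell_\eta^2\ell_{\phi\phi}\ne0$. Induction proves the first case.

For part (e), start the induction with one variable object added to the $n-j$ fixed ones. At $\eta=\eta_0$ and $\phi=\phi_0+\pi$, the determinant is $-\ell^2p^2\ell_{\eta\eta}\ell_{\phi\phi}\neq0$. ∎

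### Resolution of Shallow Networks

Let $B$ be the unit ball of $\mathbb R^{k+1}$. Fix a real Schwartz function $\psi$ with $\hat\psi=1$ for $|\xi|\le1$ and $\hat\psi=0$ for $|\xi|\ge2$, and put $\psi_t(y)=t^{-k-1}\psi(y/t)$. Fix a smooth cutoff $0\le\chi\le1$, equal to one on $\frac15B$ and supported in $\frac14B$.

For a measure $\sigma$, let $S_t=\chi\cdot(\sigma*\psi_t)$ be its smearing at scale $t$. The next lemma says that a small shallow network cannot distinguish a curved surface from its smearing.

**Lemma 2.** *Let $k\ge2$, and let $\sigma$ be a probability measure on $\frac18B$ with $|\hat\sigma(\xi)|\le C|\xi|^{-k/2}$. Let $f$ have the form (2), let $f_0$ be smooth, and suppose $g=f-f_0$ has $\|g\|_{L^1(B)}\le C$. Split $g=g_1+g_2$ in any way, with $g_1=0$ if $k=2$. Then, for $0<a<1$ and with norms taken on $B$,*

$$\Big|\int g\,d\sigma-\int gS_a\Big|\le C\Big[(Na^{k-1})^{1/2}\|g_2\|_2+Na^{k/2-1}\|g_1\|_1+a^k\Big].\tag{4}$$

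*Proof.* Put $h_t=S_{t/2}-S_t$. Since $g$ is continuous, the difference in (4) is the sum of $\int gh_t$ over $t=a,a/2,a/4,\dots$

The cutoff $\chi$ removes only Schwartz tails. Hence, up to an error $O(t^\infty)$ in both $L^1$ and $L^\infty$,

$$\hat h_t(\xi)=\hat\sigma(\xi)\,[\hat\psi(t\xi/2)-\hat\psi(t\xi)].\tag{5}$$

The right side is supported on $1/t\le|\xi|\le4/t$, so $\|\hat h_t\|_\infty\le Ct^{k/2}$.

*Step 1: projection onto polynomials.* This step is classical [9,12]. Let $\Pi$ be the orthogonal projection of $L^2(B)$ onto polynomials of degree at most $K=\lceil22/t\rceil$.

Averaging over the slices $\omega\cdot y=\text{const}$ of $B$ is also an orthogonal projection. It preserves polynomials of degree at most $K$, because odd transverse moments vanish and the squared radius of a slice is quadratic. It therefore commutes with $\Pi$. It follows that $\Pi f$ lies in

$$V=\mathrm{span}\{(\omega_i\cdot y)^l:\ i\le N,\ 0\le l\le K\}.$$

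This space is translation invariant, and $\dim V\le CN/t$.

*Step 2: a filter that preserves $V$.* We exploit translation invariance, in the spirit of Ref. [13]. Let $Q=\frac14B$, and let $e_1,e_2,\dots$ be an orthonormal basis of $V$ in $L^2(Q)$, extended by zero outside $Q$. Define

$$\Gamma(y)=\frac1{|Q|}\sum_i\int e_i(\zeta)\,e_i(\zeta+y)\,d\zeta .$$

This function is supported in $\frac12B$, and $\hat\Gamma=|Q|^{-1}\sum_i|\hat e_i|^2$. Bessel's inequality and Plancherel's identity give

$$0\le\hat\Gamma\le1,\qquad\int\hat\Gamma\le C\dim V\le CN/t.\tag{6}$$

For $P\in V$ and fixed $y_0,\zeta$, the function $\zeta'\mapsto P(y_0+\zeta'-\zeta)$ belongs to $V$. For $\zeta\in Q$, its expansion in the $e_i$, evaluated at $\zeta'=\zeta$, equals $P(y_0)$. Averaging this identity over $\zeta\in Q$ gives

$$\int\Gamma(y)P(y_0+y)\,dy=P(y_0).$$

Consequently $E=h_t-\Gamma*h_t$, which is supported in $\frac34B$, is orthogonal to $V$.

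*Step 3: $E$ is almost orthogonal to $g$.* By (6), $|\hat E|\le|\hat h_t|$. For $|\xi|\le4/t$, the degree-$K$ Taylor polynomial of $e^{i\xi\cdot y}$ has error at most $2^{-K}$ on $B$. Fourier inversion and (5) then show that $E$ is uniformly within $O(t^\infty)$ of a polynomial of degree $K$.

Markov's inequality for derivatives implies $\|P\|_\infty\le CK^{k+1}\|P\|_2$ for such polynomials. Therefore $\|E-\Pi E\|_\infty=O(t^\infty)$, and

$$\int fE=\int(\Pi f)E+\int_Bf\,(E-\Pi E)=O(t^\infty).$$

Also $\int f_0E=O(t^\infty)$. Indeed, $f_0$ may be cut off smoothly outside $\frac34B$, and its Fourier transform then decays rapidly on the annulus in (5).

*Step 4: summation.* We have shown that $\int gh_t=\int g\,(\Gamma*h_t)+O(t^\infty)$. From (5) and (6),

$$\|\Gamma*h_t\|_2^2\le CNt^{k-1},\qquad\|\Gamma*h_t\|_\infty\le CNt^{k/2-1}.$$

Pair the first bound with $g_2$ and the second with $g_1$. Summing the geometric series gives (4). ∎

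### Network Construction

**A sufficient condition.** Let $\mathcal L_0$ be the minimum of the first integral in (3), attained at $f_0$.

Let $J(x,x')$ equal $1$, $\frac12$ or $0$ according as $f(x)$ is below, equal to or above $f(x')$. Up to normalization by the total rates, $1-\mathrm{AUC}$ is the integral of $J$ over signal $x$ and background $x'$. Since $J(x,x')+J(x',x)=1$, this integral equals a constant plus

$$W[f]=\iint_{f_0(x)>f_0(x')}J\,b(x)b(x')\big[e^{f_0(x)}-e^{f_0(x')}\big]dx\,dx'+\iint J\,\nu(dx)\,b(x')\,dx'.\tag{7}$$

Both terms are non-negative.

Set $a=c\Delta/\ln(1/\Delta)$ and $\Lambda=2\ln(1/a)$, so that $\varepsilon=o(a)$. Suppose that, on $X$,

$$f=f_0+\Lambda F+O(a),\qquad|F|\le C,\qquad\|F\|_1\le Ca,\qquad F\ge\tfrac12\ \text{on the core}.\tag{8}$$

Then $g=f-f_0$ has $\|g\|_1\le Ca\Lambda$.

In (3), the continuum exceeds $\mathcal L_0$ by at most $C\|g\|_1$. The core contributes at most $Ce^{-\Lambda/2}=Ca$, and the rest of the peak at most $C\varepsilon\Lambda$.

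In (7), a pair contributing to the first term has $f_0(x)-f_0(x')\le|g(x)|+|g(x')|$. A core event outranks every $x'$ with $g(x')<1$. Thus $W\le C(\|g\|_1+\varepsilon)$.

For small $c$, both deficits are therefore at most $\Delta$. Clearly $L=O(\Lambda)$. As $a\to0$, the background distribution of $f$ tends to that of $f_0$, which has no atoms, so $R=O(\Lambda)$ as well. It remains to realize (8).

We use three standard facts [14]:

- A ridge polynomial of degree $K$ is a locally uniform limit of networks with $K+1$ tanh units.
- Every polynomial of degree $K$ on $\mathbb R^d$ is a sum of $O(K^{d-1})$ such ridge polynomials.
- A smooth function on a box is approximated by polynomials of degree $K$ faster than any power of $1/K$.

Together they show that $a^{-o(1)}$ units in one layer approximate $f_0$ to within $a$.

**Proof of (d).** In (1), replace $\cosh$ and $\cos$ by Taylor polynomials of degree $O(\ln(1/a))$. Each resulting term has the form $p_ip_jG''(s)$, with $G$ a polynomial and $s$ linear in $x$. This equals $\partial_\alpha\partial_\beta G(s+\alpha p_i+\beta p_j)$ at $\alpha=\beta=0$, so it is a limit of combinations of four ridge polynomials.

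Hence $O(\ln(1/a))$ first-layer units give a function $\tilde q$ with $|\tilde q-q|\le a$. Take

$$F=\tanh(\tilde q/a+2)-\tanh(\tilde q/a-2).$$

The gradient of $q$ does not vanish on the shell, so $\{x\in X:|q|\le s\}$ has volume $O(s)$. The conditions on $F$ in (8) follow. A third unit, operated near its linear regime, transmits the approximation to $f_0$. ∎

**Proof of (c).** We tile the shell with flat plates of thickness $a$ and width of order $\sqrt a$, following the monoscale ridgelets of Candès [15]. The mass depends only on the $p_i$ and on differences of angles. Use these $k+1$ linear coordinates as $y$.

Let $\tau$ be the derivative of tanh of order $k+2$. Let $\gamma$ be a smooth radial function supported in the unit ball of $\mathbb R^k$, with $\gamma(0)\ne0$. Define the plate

$$\Phi(s,w)=\int\gamma(v)\,\tau(s_0+s+v\cdot w)\,dv .$$

Integrating by parts $k+2$ times in the direction of $w$ gives $|\Phi|\le C|w|^{-k-2}$. For $|s|>2|w|$ we have $|\Phi|\le Ce^{-|s|}$. Thus

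$$|\Phi(s,w)|\le C(1+|s|+|w|)^{-k-2}.\tag{9}$$

The Fourier transform in $s$ of $\int\Phi\,dw$ has modulus $|\gamma(0)\hat\tau(\xi)|(2\pi/|\xi|)^k$, which is not identically zero. We can therefore choose $s_0$ and rescale $\gamma$ so that $\int\Phi(0,w)\,dw=1$.

Let $\rho=\kappa\sqrt a$, with $\kappa$ a small constant. Take a compact piece of the shell whose interior contains all the shell points in the support of $A$. Divide it into $O(a^{-k/2})$ cells of diameter at most $\kappa\rho$, with areas $A_l$ and sample points $y_l$. Let $s_l$ and $w_l$ be the components of $y-y_l$ normal and tangent to the shell at $y_l$. Put

$$F(y)=\sum_l\rho^{-k}A_l\,\Phi(s_l/a,\ w_l/\rho).$$

By (9), $|F|\le C$ and $\|F\|_1\le Ca$.

Now let $y$ lie in the core, so that it is within $o(a)$ of the shell. By (9), cells with $|y-y_l|>T\rho$ contribute $O(T^{-2})$. The others have $|s_l|/a\le CT^2\kappa^2+o(1)$, and form a Riemann sum of mesh $\kappa$ equal to

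$$\int_{|w|\le T}\Phi(0,w)\,dw+O_T(\kappa)+o(1).$$

Choosing $T$ large, then $\kappa$ small, then $a$ small gives $F\ge\frac12$.

Finally, fix $\delta>0$ and replace each $v$-integral by a sum over a grid of spacing $\rho a^\delta$. On $X$, the $v$-derivatives of order $i$ of the integrand are $O(\rho^{-i})$. Poisson summation therefore bounds the error by $O(a^\infty)$.

Each grid point contributes $\tau$ of an affine function of $x$, which is a uniform limit of finite differences of $k+3$ tanh units. The total number of units is $O(a^{-k/2})\cdot O(a^{-k/2-k\delta})$, and $\delta$ is arbitrary. ∎

### Lower Bounds

The constructions show that the optimal values of $\mathcal L-\mathcal L_0$ and $W$ are $O(\Delta)$. A deficit of at most $\Delta$ therefore implies $\mathcal L[f]-\mathcal L_0\le C\Delta$ or $W[f]\le C\Delta$, respectively.

**Choice of a slice.** By Lemma 1, there is a point $x_0$ of the shell with $A(x_0)>0$ and non-zero curvature. For AUC, we choose it also to satisfy the open condition that defines $\theta$. Take a small neighborhood $U=B\times Z\subset X$ of $x_0$, and rescale $y$ so that $B$ is the unit ball.

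For $z\in Z$ and $|u|\le\varepsilon$, the surface $q=u$ is locally a graph over $k$ of the $y$-coordinates. Lift a fixed smooth probability density in those coordinates to a measure $\sigma_{z,u}$ on the graph, supported in $\frac1{10}B$.

A smooth, compactly supported measure on a hypersurface of non-zero Gaussian curvature in $\mathbb R^{k+1}$ satisfies $|\hat\sigma(\xi)|\le C|\xi|^{-k/2}$ [16]. The constant is uniform in $(z,u)$, because the curvature and derivative bounds are.

Moreover, $\nu\ge c\int_{|u|\le\varepsilon}\mu(du)\int_Zdz\,\sigma_{z,u}$. For any non-negative functions $G_1$ and $G_2$, averaging then yields a pair $(z,u)$ for which $\sigma=\sigma_{z,u}$ satisfies

$$\int_BG_1\,dy+\int G_2\,d\sigma\le C\Big[\int_UG_1\,dx+\int G_2\,d\nu\Big].\tag{10}$$

**Proof of (a).** Let $g=f-f_0$ and $H(g)=\min(g^2,|g|)$. The continuum integrand in (3) is convex in $f$, with second derivative bounded below for $|g|\le1$. It therefore exceeds its minimum by at least $cH(g)$. By (10), on some slice

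$$\int_BH(g)\,dy\le C\Delta,\qquad\int\ln(1+e^{-f})\,d\sigma\le C\Delta .$$

The second bound and Jensen's inequality give $\int g\,d\sigma\ge\ln(1/\Delta)-C$.

On the other hand, $\|S_a\|_1\le C$. Also $\|S_a\|_\infty\le C/a$, since $\sigma$ gives mass $O(s^k)$ to balls of radius $s$. Take $a=\Delta$ and use $|g|\le1+H(g)$. This gives $|\int gS_a|\le C$ and $\|g\|_1\le C$. For small $\Delta$, Lemma 2 now implies

$$(N\Delta^{k-1})^{1/2}\|g_2\|_2+N\Delta^{k/2-1}\|g_1\|_1\ge c .$$

First take $g_2=g$. Since $g^2\le CL\,H(g)$, we obtain $NL\Delta^k\ge c$.

Next take $g_2=g\,\mathbf 1_{|g|\le1}$. Then $\|g_2\|_2^2+\|g_1\|_1\le C\Delta$, so $(N^{1/2}+N)\Delta^{k/2}\ge c$. This is the second bound. ∎

**Proof of (b).** We may assume that $R^2\Delta$ is smaller than any chosen constant, since otherwise $N\ge1$ implies the claim. Shift and rescale $f$ so that its infimum on $X$ is zero and its supremum is one.

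Let $P_b$ be the normalized background distribution. If $U$ and $\lambda>0$ are small enough, the set $G=\{f_0\ge\sup_Uf_0+\lambda\}$ has $P_b(G)\ge\theta+2\lambda$. Choose quantiles $t_\pm$ with

$$P_b(G,\,f<t_-)\le\lambda\le P_b(G,\,f\le t_-),\qquad P_b(f>t_+)\le\lambda\le P_b(f\ge t_+).$$

The interval $[t_-,t_+]$ holds at least a fraction $\theta$ of the background. Hence $t_+-t_-\ge1/R$.

A point of $U$ with $f>t_-$ is misranked against all of $G\cap\{f\le t_-\}$. A peak event with $f<t_+$ is misranked against all of $\{f\ge t_+\}$. By (7) and (10), on some slice

$$\mathrm{vol}\{y\in B:f>t_-\}\le C\Delta,\qquad\sigma(f<t_+)\le C\Delta .$$

Translate $\sigma$ in the graph direction by a distance in $(0,a')$, where $a'=C_1R\Delta$. Averaging over this distance gives a translate $\sigma'$ with $\sigma'(f>t_-)\le C\Delta/a'$. For large $C_1$,

$$\int f\,d\sigma-\int f\,d\sigma'\ge\frac1R-C\Delta-\frac{C\Delta}{a'}\ge\frac1{2R}.$$

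Now take $a=C_2R^2\Delta$. For large $C_2$, the smearings of $\sigma$ and $\sigma'$ at scale $a$ differ in $L^1$ by at most $Ca'/a\le1/(4R)$. Apply Lemma 2 to both measures, with $f_0$ replaced by zero and $g_2=f$. This gives

$$\frac1{4R}\le C\,(Na^{k-1})^{1/2},$$

so $N\ge cR^{-2k}\Delta^{-(k-1)}$. ∎

**Proof of (e).** The additional features are constant on each slice of fixed $z$. The proofs of (b) and of the first bound in (a) use the ridge form only on such slices, and use Lemma 2 only with $g_1=0$. They therefore apply unchanged with $k=3j-1\ge2$. ∎
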